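\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Dyck}{\mathsf{Dyck}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\edd}{\mathsf{ed_d}}
\newcommand{\ded}{\mathsf{ded}}
\newcommand{\dedd}{\mathsf{ded_d}}
\newcommand{\ted}{\mathsf{ted}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\rt}{\mathrm{root}}

\title{Dynamic Dyck Edit Distance from a Fixed Binary Tree:\\
A Short Proof, and a Greedy Algorithm for Tree Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

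\begin{abstract}
Das, Gilbert, Hajiaghayi, Kociumaka, and Saha [FOCS'25] showed that Dyck edit distance can be maintained within a factor of $n^{o(1)}$ in $n^{o(1)}$ time per edit. Their reduction to dynamic string edit distance maintains a heavy-light decomposition of a tree whose shape changes with every edit.

We give a short proof of this theorem, with the same trade-off between approximation and time. We place the input on the leaves of a \emph{fixed} binary tree and cancel parentheses bottom-up, ignoring their types. A lemma with three cases shows that changing a leaf changes at most three characters at each ancestor. This lemma bounds both the update time and the approximation factor.

Separately, we give a greedy proof of the two headline theorems of that paper on tree edit distance. It also removes a logarithmic factor from their deterministic guarantee.
\end{abstract}

\section{Introduction}

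The \emph{Dyck edit distance} $\ded(X)$ of a string $X$ over several types of parentheses is the least number of insertions, deletions, and substitutions after which $X$ is correctly nested. It generalizes string edit distance, which corresponds to inputs where all opening parentheses come first. Conversely, Saha~\cite{Sah14} and Kouck\'y and Saks~\cite{KS23} reduced the static Dyck problem to the string problem with a logarithmic loss.

Das, Gilbert, Hajiaghayi, Kociumaka, and Saha~\cite{DGHKS25} found a reduction with the same loss that can be maintained while $X$ is edited. They view $X$ as a tree and create one string instance per heavy path. One edit may re-pair all parentheses along a branch and move the subtrees hanging from it. Tracking the heavy paths through such a change takes seven structural claims and three data-structure lemmas. The approximation factor then needs an argument of its own. It is natural to ask:

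\begin{center}
\emph{Does a dynamic reduction have to follow the nesting structure of its input?}
\end{center}

\paragraph*{Results.}
It does not. We reprove the main theorem of~\cite{DGHKS25} using a tree that does not depend on the input.

\begin{theorem}[Informal; {\cite[Theorem 1.1]{DGHKS25}}]\label{thm:informal}
Let $X$ be an initially empty parenthesis string that undergoes edits and has length at most $n$. For every constant $\epsilon>0$, one can maintain a $\mathrm{polylog}(n)$-approximation of $\ded(X)$ in $n^{O(\epsilon)}$ time per edit. One can also maintain an $O(2^{\sqrt{\log n\log\log n}})$-approximation in $n^{o(1)}$ time per edit. The time bounds are expected and amortized, and the answers are correct with high probability against an oblivious adversary.
\end{theorem}

The full trade-off is Theorem~\ref{thm:dyck}. The only external result in its proof is the dynamic string algorithm of Kociumaka, Mukherjee, and Saha~\cite{KMS23}. The original proof uses the same black box, and some such algorithm is unavoidable because strings are a special case.

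\paragraph*{Tree Edit Distance.}
The other two headline theorems of~\cite{DGHKS25} concern the tree edit distance $\ted$. Both follow from the next result, whose proof is independent of the Dyck part.

\begin{theorem}\label{thm:tree}
Let $\F$ and $\G$ be initially empty forests that undergo node edits and have at most $n$ nodes each. A deterministic algorithm maintains a value between $\ted(\F,\G)$ and $O(\ted(\F,\G)^2)$ in $O(\log^{3+o(1)}n)$ worst-case time per edit.
\end{theorem}

Theorem~1.2 of~\cite{DGHKS25} is the same statement with the weaker bound $O(\ted(\F,\G)^2\log n)$. Capping our value $a$ at $2n$ gives an $O(\sqrt n)$-approximation, since $\min(a,2n)\le\sqrt{2na}$, and this implies their Theorem~1.3. We do not reprove their tree-to-string embedding or the further results in their Sections~8 and~9.

\subsection*{Roadmap}
Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:overview} explains the ideas, and Section~\ref{sec:related} credits their sources. Section~\ref{sec:dyck} contains the whole proof of the main theorem. Section~\ref{sec:tree} proves Theorem~\ref{thm:tree}.

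\section{Preliminaries}\label{sec:prelim}

We work on a word RAM, and characters are $O(\log n)$-bit integers. Positions start at $0$. An \emph{$\alpha$-approximation} of $x$ is a value in $[x,\alpha x]$. An \emph{indel} is the insertion or deletion of one character. We write $\ed$ for string edit distance and $\edd$ for the variant that allows only indels. Thus $\edd(Y,Z)$ is $|Y|+|Z|$ minus twice the length of a longest common subsequence, and $\ed\le\edd\le2\,\ed$.

\subsection{Parenthesis Strings}
Let $\Dyck$ be the set of correctly nested strings. The \emph{transpose} $T(X)$ is obtained by reversing $X$ and flipping the direction of each parenthesis, keeping its type. Let $\dedd(X)$ be the least number of deletions that bring $X$ into $\Dyck$. Then
\begin{equation}\label{eq:del}
\ded(X)\le\dedd(X)\le2\,\ded(X).
\end{equation}
For the second inequality, apply an optimal sequence of edits and drop every matched pair that contains an inserted or substituted character. What remains is a Dyck subsequence of $X$, and each edit accounts for at most two lost characters.

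\subsection{Tree Edit Distance Preliminaries}
This subsection is used only for Theorem~\ref{thm:tree}. An ordered labeled forest is represented by a string $P\in\Dyck$. Each node $u$ contributes a pair of parentheses, at positions $o(u)<c(u)$, that encloses its descendants and has its label as type. A node edit inserts, deletes, or relabels one such pair. As in~\cite{DGHKS25}, updates are specified by positions in $P$. The distance $\ted(\F,\G)$ is the least number of node edits that turn $\F$ into $\G$.

The \emph{height} $h_P(i)$ is the number of opening minus the number of closing parentheses in $P[0\dd i)$. Positions $x<y$ are \emph{twins} if $h_P(x)=h_P(y+1)<h_P(z)$ for all $z\in(x\dd y]$. The twin pairs are exactly the pairs $(o(u),c(u))$, and no two of them cross.

\section{Technical Overview}\label{sec:overview}

\paragraph{Dyck edit distance.}
Repeatedly cancel an opening parenthesis against a closing one that directly follows it, regardless of type. What is left, the \emph{residue}, consists of closing parentheses followed by opening ones. We compute residues bottom-up on a binary tree over the positions. At each node, a suffix of the left residue cancels against a prefix of the right residue, and we charge the string distance between the two. Table~\ref{tab:example} shows an example.

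The key fact is that one indel in a child's residue causes exactly one indel in the parent's residue. A change therefore does not grow as it moves up, and the string instances receive $O(\log n)$ indels in total. This also gives the approximation factor: a Dyck string is charged nothing, and each deletion on the way from $X$ to a Dyck string changes the charge by $O(\log n)$.

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cc}
 & \multicolumn{2}{c|}{\texttt{([\{\}]())} on eight leaves} & \multicolumn{2}{c}{after emptying the second leaf}\\
Level & residues & canceled & residues & canceled\\\hline
1 & \texttt{([}\quad$\varepsilon$\quad\texttt{](}\quad\texttt{))} & \texttt{\{\}} & \texttt{(}\quad$\varepsilon$\quad\texttt{](}\quad\texttt{))} & \texttt{\{\}}\\
2 & \texttt{([}\quad\texttt{])} & \texttt{()} & \texttt{(}\quad\texttt{])} & \texttt{()}\\
3 & $\varepsilon$ & \texttt{([])} & \texttt{)} & \texttt{(]}
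\end{tabular}
\caption{Emptying a leaf changes one residue per level, by one character.}\label{tab:example}
\end{table}

\paragraph{Tree edit distance.}
To test whether $\ted(\F,\G)\le k$, we greedily split the string of $\F$ into $O(k)$ fragments that are short or occur near the same place in the string of $\G$. This handles nodes that lie within one fragment. The other nodes form $O(k)$ paths, which we split by the same greedy rule. The two passes replace the recursive partition into forests and contexts used in~\cite{DGHKS25}, and they produce $O(k)$ pieces instead of $O(k\log n)$.

\section{Related Works}\label{sec:related}

\paragraph{Dyck Edit Distance:}
Balanced trees of reduced words were used for dynamic Dyck \emph{membership} by Frandsen et al.~\cite{FHMRS95}. A version that cancels only equal types appears in~\cite[Section 8]{DGHKS25}. Pairing the unmatched parentheses of blocks regardless of type is used in the tester of Parnas, Ron, and Rubinfeld~\cite{PRR03}. The first inequality of Lemma~\ref{lem:approx} is the usual argument of~\cite{Sah14,KS23,DGHKS25}. Bounding distortion one edit at a time is standard for embeddings; see~\cite{CM07} and~\cite[Section 6.1]{DGHKS25}. We make room for insertions by classical list labeling~\cite{IKR81,BCDFZ02}. Our contribution is to observe that the residues are stable (Lemma~\ref{lem:stable}) and that this suffices for the reduction.

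\paragraph{Tree Edit Distance:}
Greedy splitting is known from the $k$-versus-$k^2$ problem for strings~\cite{GKS19,KS20}, and the planarity count in Observation~\ref{obs:bundles} is as in~\cite{PRR03}. Matching pieces of forests under small shifts appears in~\cite{DGHKS23}. From~\cite[Section 7]{DGHKS25} we keep the data structures, the intersection of two progressions of heights, and the trimming of matched pieces. Hu, Kociumaka, Nogler, and Saha~\cite{HKNS26} recently obtained a dynamic $(1+\epsilon)$-approximation for distances up to $k$. Their amortized update time is $\tilde O_\epsilon(k)$, so that result is incomparable with Theorem~\ref{thm:tree}.

\section{Approximate Dynamic Dyck Edit Distance}\label{sec:dyck}

Let $\T$ be the complete binary tree of depth $d=\lceil\log_{3/2}n\rceil$, with its leaves on level $0$. A \emph{layout} of $X$ places the characters of $X$, in order, at distinct leaves. The other leaves are empty. A \emph{leaf update} empties an occupied leaf or fills an empty one.

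\begin{definition}[Residues]\label{def:res}
Given a layout, we assign to each node $v$ a string $R_v$ of closing parentheses followed by opening parentheses. For a leaf, $R_v$ is its content. Suppose that $v$ has left child $\ell$ and right child $r$. Let $p$ be the number of opening parentheses in $R_\ell$, and $q$ the number of closing parentheses in $R_r$. Write
\[
R_\ell=U\cdot A_v\quad\text{and}\quad R_r=B_v\cdot V,\qquad\text{where }|A_v|=|B_v|=\min(p,q),
\]
and set $R_v=U\cdot V$. The \emph{cost} of the layout is
\[
\Phi=|R_\rt|+\sum_{v\text{ internal}}\edd(A_v,T(B_v)).
\]
\end{definition}

The string $R_v$ has the required form because $U$ has no opening parenthesis or $V$ has no closing one. All parentheses in $A_v$ are opening, and all in $B_v$ are closing.

\begin{lemma}[Stability]\label{lem:stable}
At each proper ancestor $v$ of an updated leaf, $R_v$ changes by one indel, and $A_v$ and $B_v$ change by at most two indels in total. No other internal node is affected. In particular, a leaf update changes $\Phi$ by at most $2d+1$.
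\end{lemma}

\begin{proof}
The residue of the leaf changes by one indel. By induction, suppose that this holds for a child of $v$. By symmetry it is the left child. Exchanging the old and new layouts if necessary, we may assume that $R_\ell=U\cdot A_v$ loses a character $x$.
\begin{enumerate}
\item \emph{$x$ lies in $U$.} Then $x$ is closing or $p>q$, so $\min(p,q)$ is unchanged. The only effect is that $R_v$ loses $x$.
\item \emph{$x$ lies in $A_v$ and $p>q$.} Again $\min(p,q)$ is unchanged. The string $A_v$ loses $x$, and the last character of $U$ moves from $R_v$ to the front of $A_v$.
\item \emph{$x$ lies in $A_v$ and $p\le q$.} Now $\min(p,q)$ drops by one. The string $A_v$ loses $x$, and the last character of $B_v$ moves into $R_v$, at the front of $V$.\qedhere
\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:approx}
Every layout of $X$ satisfies $\dedd(X)\le\Phi\le(2d+1)\,\dedd(X)$.
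\end{lemma}

\begin{proof}
Concatenate the residues on each level. Level $0$ gives $X$, and level $d$ gives $R_\rt$. Each level arises from the one below by cutting out the substrings $A_vB_v$ of its nodes.

Inserting a Dyck string anywhere into a Dyck string gives a Dyck string. Hence cutting out a substring $W$ lowers $\dedd$ by at most $\dedd(W)$. If $C$ is a common subsequence of $A_v$ and $T(B_v)$, then $C\cdot T(C)$ is a Dyck subsequence of $A_vB_v$. So $\dedd(A_vB_v)\le\edd(A_v,T(B_v))$. Together with $\dedd(R_\rt)\le|R_\rt|$, this proves the first inequality.

For the second, suppose first that $X\in\Dyck$. In a Dyck string, an opening parenthesis and a closing one directly after it have the same type, and removing them leaves a Dyck string. Apply this level by level, from the middle of each $A_vB_v$ outwards. We get $A_v=T(B_v)$ for all $v$, and $R_\rt\in\Dyck$. A residue in $\Dyck$ is empty, so $\Phi=0$.

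For general $X$, emptying $\dedd(X)$ suitable leaves gives a layout of a Dyck string. By Lemma~\ref{lem:stable}, each of these updates changes $\Phi$ by at most $2d+1$.
\end{proof}

We merge the string instances into one. Name the nodes of $\T$ by $O(\log n)$-bit integers, and tag each character of $A_v$ and $T(B_v)$ with the name of $v$. Let $Y$ and $Z$ be the concatenations of the tagged strings $A_v$ and $T(B_v)$, respectively, in order of names. Characters with different tags cannot match, so
\begin{equation}\label{eq:single}
\Phi=|R_\rt|+\edd(Y,Z).
\end{equation}
The next lemma is routine. We prove it in Subsection~\ref{subsec:layout}.

\begin{lemma}\label{lem:maintain}
For an initially empty string $X$ of length at most $n$, a deterministic algorithm maintains a layout together with $R_\rt$, $Y$, and $Z$. Each edit of $X$ takes $O(\log^3n)$ time and causes $O(\log^2n)$ indels in $Y$ and $Z$, both amortized.
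\end{lemma}

\begin{theorem}[{\cite[Theorem 7.10]{KMS23}}]\label{thm:kms}
For integers $2\le b\le n$, a randomized algorithm maintains an $O(b\log_bn)$-approximation of $\ed(Y,Z)$ for initially empty strings $Y,Z$ of length at most $n$ under character edits. Its expected amortized update time is $b^2(\log n)^{O(\log_bn)}$, and its answers are correct with high probability against an oblivious adversary.
\end{theorem}

We can now prove the formal version of the main theorem.\footnote{The time bound is amortized, as in~\cite{KMS23} and~\cite[Theorem 1.1]{DGHKS25}. Section~5 of~\cite{DGHKS25} omits this word when it restates both results. The reduction there makes $O(\log n)$ string edits per update rather than our amortized $O(\log^2n)$, but the final bound absorbs the difference.}

\begin{theorem}[{\cite[Theorem 5.7]{DGHKS25}}]\label{thm:dyck}
For integers $2\le b\le n$, a randomized algorithm maintains an $O(b\log_bn\cdot\log n)$-approximation of $\ded(X)$ for an initially empty string $X$ of length at most $n$ under edits. Its expected amortized update time is $b^2(\log n)^{O(\log_bn)}$, and its answers are correct with high probability against an oblivious adversary.
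\end{theorem}

\begin{proof}
Pass the indels of Lemma~\ref{lem:maintain} to one copy of Theorem~\ref{thm:kms}. Even in the middle of a leaf update, $Y$ and $Z$ have length at most $n+2d=O(n)$. The indels depend only on the edits of $X$, so the adversary remains oblivious.

Let $e$ be the returned $\alpha$-approximation of $\ed(Y,Z)$, where $\alpha=O(b\log_bn)$. We output $|R_\rt|+2e$. By \eqref{eq:del}, \eqref{eq:single}, and Lemma~\ref{lem:approx},
\[
\ded(X)\le\Phi\le|R_\rt|+2e\le2\alpha\Phi\le4\alpha(2d+1)\,\ded(X).
\]
The time per edit is $O(\log^3n)+O(\log^2n)\cdot b^2(\log n)^{O(\log_bn)}$. This is $b^2(\log n)^{O(\log_bn)}$ because $\log_bn\ge1$.
\end{proof}

The choices $b=\lceil(\log n)^{1/\epsilon}\rceil$ and $b=\lceil2^{\frac12\sqrt{\log n\log\log n}}\rceil$ give the two parts of Theorem~\ref{thm:informal}.

\subsection{Dynamic Layout}\label{subsec:layout}

\begin{proof}[Proof of Lemma~\ref{lem:maintain}]
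We create a node of $\T$ only when it is first used. It stores $R_v$ in a balanced search tree indexed by position, the number of opening parentheses in $R_v$, and the number $s_v$ of characters placed below $v$. We also keep $Y$ and $Z$ in balanced search trees. They are sorted by tag, so the part belonging to $v$ can be located in $O(\log n)$ time.

To perform a leaf update, we follow the proof of Lemma~\ref{lem:stable} upwards. The position of $x$ and the stored counts determine the case and its indels, which we perform in reverse if the child's residue gains $x$. This takes $O(\log^2n)$ time and makes at most $2d$ indels in $Y$ and $Z$.

It remains to realize each edit of $X$ by $O(\log n)$ amortized leaf updates. This is list labeling~\cite{IKR81,BCDFZ02}, and we include the argument. The counters $s_v$ locate the leaf of any character in $O(d)$ time. A deletion empties that leaf, and a substitution empties and refills it. A character inserted into the empty string goes to any leaf.

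For any other insertion, provisionally count the new character at the leaf of a neighbor in $X$. Let $v$ be the lowest ancestor of that leaf whose level $j$ satisfies $s_v\le(3/2)^j$. The root qualifies and the leaf does not. Redistribute these $s_v$ characters below $v$, in order, so that sibling counts differ by at most one. As $s_v\le2^j$, each leaf gets at most one character. This takes at most $2s_v$ leaf updates.

Let $\Psi=\sum\max(0,|s_\ell-s_r|-1)$, summed over all pairs of siblings. Initially $\Psi=0$, and adding or removing one character raises $\Psi$ by at most $d$. Before a redistribution, one child of $v$ holds more than $(3/2)^{j-1}\ge2s_v/3$ characters, so the counts of the two children differ by more than $s_v/3$. The redistribution zeroes all terms below $v$ and changes no others. It therefore lowers $\Psi$ by at least $s_v/3-1$. Over $t$ edits, the sizes $s_v$ of the redistributions sum to at most $3(d+1)t$.
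\end{proof}

\section{\texorpdfstring{\boldmath $k$ versus $O(k^2)$}{k versus O(k\textasciicircum2)} Approximation for Tree Edit Distance}\label{sec:tree}

Let $P$ and $Q$ represent $\F$ and $\G$, and fix an integer $k\ge1$. A \emph{shift} of an interval $[i\dd j]$ is an integer $s$ with $|s|\le2k$ and $P[i\dd j]=Q[i+s\dd j+s]$.

\paragraph{Greedy splitting.}
A \emph{run} is a contiguous part of a sequence. It is \emph{short} if it has at most $8k$ items, and \emph{long} otherwise. Suppose that we have a test on runs which all short runs pass. If the whole sequence passes, it becomes one \emph{block}. Otherwise, binary search finds a nonempty prefix that passes while its extension by one item fails; this does not require the test to be monotone. We make the prefix a block, call the failing extension a \emph{witness}, and continue after the block. There is one more block than there are witnesses, and only consecutive witnesses share an item.

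\paragraph{The algorithm.}
We split twice.
\begin{enumerate}
\item Split the positions of $P$, where a long run passes if it has a shift. Call the resulting blocks \emph{fragments}.
\end{enumerate}
A node of $\F$ is \emph{cut} if its parentheses lie in different fragments. Group the cut nodes by this pair of fragments. Each group, listed from the outermost node inwards, is a \emph{bundle}. The \emph{sides} of a run $u_1,\dots,u_t$ of a bundle are the intervals $[o(u_1)\dd o(u_t)]$ and $[c(u_t)\dd c(u_1)]$. Given shifts $s$ and $s'$ of the two sides, write $x_j=o(u_j)+s$ and $y_j=c(u_j)+s'$.
\begin{enumerate}[start=2]
\item Split every bundle. To test a long run $u_1,\dots,u_t$, look for shifts $s,s'$ of its sides with
\begin{equation}\label{eq:level}
h_Q(x_t)=h_Q(y_t+1).
\end{equation}
If there are none, the run fails. Otherwise take any one solution. The run passes if and only if $x_{t-8k}$ and $y_{t-8k}$ are twins in $Q$.
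\end{enumerate}
We answer \textsf{No} if the sizes of $\F$ and $\G$ differ by more than $k$, or as soon as either step has produced more than $8k$ witnesses. Otherwise we answer \textsf{Yes}.

\begin{observation}\label{obs:bundles}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item With $m$ fragments, there are at most $2m$ bundles.
\item Disjoint runs of bundles have disjoint sides.
\item If $w$ is not cut, then each side contains $[o(w)\dd c(w)]$ or is disjoint from it.
\item In a bundle, each node is the parent of the next.
\end{enumerate}
\end{observation}

\begin{proof}
Twin pairs do not cross, so the bundles are the edges of a simple outerplanar graph on the fragments. This gives (a).

Let $u,u'$ be consecutive in a bundle, and suppose that a cut node $w$ has a parenthesis strictly between $o(u)$ and $o(u')$. As $w$ is a descendant of $u$, it opens in the same fragment as $u$ and closes in a later one. So $w$ is an ancestor of $u'$ and closes between $c(u')$ and $c(u)$. Then $w$ lies between $u$ and $u'$ in the bundle, a contradiction. Ancestors of cut nodes are cut, so (d) follows.

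With the symmetric argument for closing parentheses, we see that a side contains parentheses of no cut nodes other than those of its run. If two intervals meet, one contains an endpoint of the other, which gives (b). Finally, the interval of an uncut node contains no parenthesis of a cut node, and hence no endpoint of a side. This gives (c).
\end{proof}

By (a) and the limit on witnesses, the algorithm creates $O(k)$ fragments, bundles, and blocks.

\begin{lemma}\label{lem:gap}
If $\ted(\F,\G)\le k$, the answer is \textsf{Yes}. If the answer is \textsf{Yes}, then $\ted(\F,\G)\le Ck^2$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Suppose that $\ted(\F,\G)\le k$, so the sizes differ by at most $k$. An optimal edit sequence touches at most $2k$ positions of $P$ and at most $2k$ of $Q$. The increasing bijection $\varphi$ between the untouched positions preserves characters and twins, and $|\varphi(i)-i|\le2k$. Call a position $i$ of $P$ \emph{dirty} if $i$ is touched or $\varphi(i)+1$ is touched. There are at most $4k$ dirty positions. On an interval without any, $\varphi(i)-i$ is constant and is a shift.

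We claim that every witness contains a dirty position (in Step~2, within one of its sides). In each step, a position lies in at most two witnesses in this sense, by Observation~\ref{obs:bundles}(b). So the claim bounds the number of witnesses by $8k$, as required.

The claim is clear for Step~1. For Step~2, take a long run $u_1,\dots,u_t$ whose sides have no dirty position. We show that it passes. The positions $x^*=\varphi(o(u_t))$ and $y^*=\varphi(c(u_t))$ are twins, so \eqref{eq:level} has a solution. Whichever solution is taken, $|x_t-x^*|\le4k$ and $|y_t-y^*|\le4k$. Let $r=t-8k$ and $g=h_Q(x_t)$. Then $x_r<x^*<y^*<y_r$. Both sides are copied exactly into $Q$, so \eqref{eq:level} and Observation~\ref{obs:bundles}(d) give
\[
h_Q(x_r)=h_Q(y_r+1)=g-8k<h_Q(z)\qquad\text{for }z\in(x_r\dd x_t]\cup(y_t\dd y_r].
\]
Every $z\in(x_t\dd y_t]$ is within distance $4k$ of $(x^*\dd y^*]$, so it also satisfies $h_Q(z)>h_Q(x^*)-4k\ge g-8k$. Hence $x_r$ and $y_r$ are twins.

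Now suppose that the answer is \textsf{Yes}. If position $i$ lies in a side of a long block of Step~2, let $\sigma(i)$ be the shift taken for that side. Otherwise, let $\sigma(i)$ be the shift found for its fragment, or $0$ if the fragment is short. The function $\sigma$ changes value $O(k)$ times. Discard every node of $\F$ that
\begin{enumerate}[label=(\roman*),nosep]
\item has a parenthesis in a short fragment,
\item has a parenthesis at a position $i$ such that $\sigma$ is not constant on $[i\dd i+4k]$, or
\item is among the last $8k$ nodes of a block of Step~2.
\end{enumerate}
This discards $D=O(k^2)$ nodes. Consider the map $i\mapsto i+\sigma(i)$ on the parentheses of the remaining nodes. It preserves characters by (i). It is strictly increasing by (ii), since $|\sigma|\le2k$.

The map also preserves twins. The whole interval of an uncut node is copied with a single shift, by Observation~\ref{obs:bundles}(c). By (iii), a remaining cut node is some $u_j$ in a long block $u_1,\dots,u_t$, with $j\le r=t-8k$. Then $Q[x_j\dd y_j]$ represents the subtree of $u_j$ with the subtree of $u_r$ replaced by the tree $Q[x_r\dd y_r]$. So $x_j$ and $y_j$ are twins.

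Deleting the discarded nodes of $\F$ and the nodes of $\G$ outside the image therefore leaves equal forests. Thus $\ted(\F,\G)\le2D+k$.
\end{proof}

\subsection{\texorpdfstring{$\tilde O(k)$}{Near-O(k)}-time implementation}

We store $P$ and $Q$ in two known deterministic structures, which are also used in~\cite{DGHKS25}. Each supports character edits within its query time, and all bounds are worst-case.
\begin{itemize}
\item A balanced tree storing lengths, height changes, and minimum heights (a range min-max tree~\cite{NS14}) answers the following in $O(\log n)$ time: the height or twin of a position, the minimum height in an interval, and the last position before $j$ with a given height below that of $j$.
\item The structure of Kempa and Kociumaka~\cite[Section 8]{KK22} (see~\cite[Section 7.2]{CKW22}) answers \emph{internal pattern matching} queries in $O(\log^{1+o(1)}n)$ time.\footnote{The $o(1)$ hides a factor that grows slowly with the number of operations performed. Building a fresh copy in the background every $\Theta(n)$ operations keeps this number polynomial in $n$.} Given substrings $S$ and $S'$ by their positions, with $|S'|<2|S|$, it returns the starting positions of all occurrences of $S$ in $S'$. These form an arithmetic progression.
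\end{itemize}

\begin{lemma}\label{lem:time}
With these structures, the algorithm runs in $O(k\log^{2+o(1)}n)$ time.
\end{lemma}

\begin{proof}
Consider a fragment $[i\dd j)$. The cut nodes opening in it correspond to the heights $g$ with $\min_{z\in[i\dd j]}h_P(z)\le g<h_P(j)$. The node for $g$ opens at the last position before $j$ of height $g$, so it can be accessed in $O(\log n)$ time. The closing positions decrease with $g$. Hence binary search delimits each bundle in $O(\log^2n)$ time.

The splitting makes $O(k\log n)$ tests. For an interval longer than $8k$, one pattern matching query returns all shifts as a progression. If there are several, their difference $p$ is at most $4k$, and the text between consecutive starting positions is always the length-$p$ prefix of the pattern. So each side of equation \eqref{eq:level} ranges over an arithmetic progression, which $O(1)$ height queries determine. The extended Euclidean algorithm finds a common term, if there is one, in $O(\log n)$ time. One twin query completes the test.
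\end{proof}

\subsection{Dynamic Approximation Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Keep a separate copy of the structures for each power of two $k\le8n$. For $k\le2$, rerun the algorithm after every edit. For $k\ge4$, divide time into phases of $k/4$ edits. During each phase, apply the edits of the previous phase to the copy and then run the algorithm, spreading this work evenly. Each copy starts with the answer \textsf{Yes}. By Lemma~\ref{lem:time}, all copies together take $O(\log^{3+o(1)}n)$ worst-case time per edit.

The latest answer for $k$ concerns forests that are at most $k/2$ edits old. By Lemma~\ref{lem:gap}, it is \textsf{Yes} whenever the current distance is at most $k/2$. Conversely, \textsf{Yes} implies that the current distance is at most $(C+1)k^2$.

We output $0$ if $P=Q$, which a length comparison and one pattern matching query decide. Otherwise we output $(C+1)\kappa^2$, where $\kappa$ is the least $k$ whose latest answer is \textsf{Yes}. Since $1\le\ted(\F,\G)\le2n$, this $\kappa$ exists and satisfies $\kappa<4\,\ted(\F,\G)$. The output therefore lies between $\ted(\F,\G)$ and $16(C+1)\,\ted(\F,\G)^2$.
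\end{proof}

\begin{thebibliography}{DGHKS25}\small

\bibitem[BCDFZ02]{BCDFZ02}
M.~A. Bender, R.~Cole, E.~D. Demaine, M.~Farach-Colton, and J.~Zito.
Two simplified algorithms for maintaining order in a list. ESA 2002.

\bibitem[CKW22]{CKW22}
P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz.
Faster pattern matching under edit distance. FOCS 2022. Full version: arXiv:2204.03087.

\bibitem[CM07]{CM07}
G.~Cormode and S.~Muthukrishnan.
The string edit distance matching problem with moves. \emph{ACM Trans. Algorithms} 3(1), 2007.

\bibitem[DGHKS23]{DGHKS23}
D.~Das, J.~Gilbert, M.~Hajiaghayi, T.~Kociumaka, and B.~Saha.
Weighted edit distance computation: Strings, trees, and Dyck. STOC 2023. arXiv:2302.04229.

\bibitem[DGHKS25]{DGHKS25}
D.~Das, J.~Gilbert, M.~Hajiaghayi, T.~Kociumaka, and B.~Saha.
Dynamic Dyck and tree edit distance: Decompositions and reductions to string edit distance. FOCS 2025. Full version: arXiv:2510.17799.

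\bibitem[FHMRS95]{FHMRS95}
G.~S. Frandsen, T.~Husfeldt, P.~B. Miltersen, T.~Rauhe, and S.~Skyum.
Dynamic algorithms for the Dyck languages. WADS 1995.

\bibitem[GKS19]{GKS19}
E.~Goldenberg, R.~Krauthgamer, and B.~Saha.
Sublinear algorithms for gap edit distance. FOCS 2019.

\bibitem[HKNS26]{HKNS26}
B.~Hu, T.~Kociumaka, J.~Nogler, and B.~Saha.
Tree edit distance: Near-linear-time approximate, sublinear, and dynamic. arXiv:2610.22250, 2026.

\bibitem[IKR81]{IKR81}
A.~Itai, A.~G. Konheim, and M.~Rodeh.
A sparse table implementation of priority queues. ICALP 1981.

\bibitem[KK22]{KK22}
D.~Kempa and T.~Kociumaka.
Dynamic suffix array with polylogarithmic queries and updates. STOC 2022. Full version: arXiv:2201.01285.

\bibitem[KMS23]{KMS23}
T.~Kociumaka, A.~Mukherjee, and B.~Saha.
Approximating edit distance in the fully dynamic model. FOCS 2023. Full version: arXiv:2307.07175.

\bibitem[KS20]{KS20}
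T.~Kociumaka and B.~Saha.
Sublinear-time algorithms for computing \& embedding gap edit distance. FOCS 2020.

\bibitem[KS23]{KS23}
M.~Kouck\'y and M.~Saks.
Simple, deterministic, fast (but weak) approximations to edit distance and Dyck edit distance. SODA 2023.

\bibitem[NS14]{NS14}
G.~Navarro and K.~Sadakane.
Fully functional static and dynamic succinct trees. \emph{ACM Trans. Algorithms} 10(3), 2014.

\bibitem[PRR03]{PRR03}
M.~Parnas, D.~Ron, and R.~Rubinfeld.
Testing membership in parenthesis languages. \emph{Random Struct. Algorithms} 22(1), 2003.

\bibitem[Sah14]{Sah14}
B.~Saha.
The Dyck language edit distance problem in near-linear time. FOCS 2014.

\end{thebibliography}
\end{document}
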